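# Holomorphic symplectic realizations from one linear ODE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broka and Xu proved that an explicit integral formula defines a holomorphic symplectic realization of any holomorphic Poisson manifold, unique up to isomorphism near the zero section. The known proofs go through local Lie groupoids and Poisson–Nijenhuis geometry. We prove the whole theorem from one identity between 2-forms, obtained by solving a linear ordinary differential equation. The proof uses only exterior calculus and basic ODE theory. It assumes neither the real case of the theorem nor the Newlander–Nirenberg theorem.

## 1. Introduction

### The theorem

Let $(X,J)$ be a complex manifold of complex dimension $n$, with a holomorphic Poisson bivector $\pi=\pi_R+i\pi_I$ and bracket $\{f,g\}=\pi(df,dg)$. Let $\mathrm{pr}:T^*X\to X$ be the real cotangent bundle, $Z$ its zero section, and $J^T:T^*X\to T^*X$ the map $a\mapsto a\circ J$.

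We write $\omega^\flat(w)=\iota_w\omega$. The bracket of a symplectic form is $\{f,g\}=dg(H_f)$, where $\iota_{H_f}\omega=df$. In coordinates $a=\sum a_\mu dq^\mu$, the canonical form is $\omega_{\rm can}=\sum dq^\mu\wedge da_\mu$.

An affine connection $\nabla$ on $X$ induces a connection on $T^*X$. Its *Poisson geodesic vector field* $\xi$ is the vector field on $T^*X$ whose value at $a$ is the horizontal lift of $\pi_I(a,\cdot)$. The connection is arbitrary: it may have torsion and need not preserve $J$.

**Theorem 1** (Broka–Xu [BX]). *Let $\varphi_t$ be the flow of $\xi$. There is an open neighbourhood $Y\subset T^*X$ of $Z$ with the following properties.*

*(i) The forms*
$$
\omega_I=\int_0^1\varphi_t^*\omega_{\rm can}\,dt,\qquad
\omega_R=-\int_0^1(J^T\circ\varphi_t)^*\omega_{\rm can}\,dt
$$
*are well defined and symplectic on $Y$. The tensor $J_Y=(\omega_R^\flat)^{-1}\circ\omega_I^\flat$ is an integrable almost complex structure, making $Y$ a complex manifold.*

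*(ii) The form $\omega=\frac14(\omega_R-i\omega_I)$ is holomorphic symplectic on $(Y,J_Y)$. The projection $\mathrm{pr}:Y\to X$ is a holomorphic symplectic realization, that is, a surjective holomorphic Poisson submersion.*

*(iii) $Z$ is a complex Lagrangian submanifold of $(Y,\omega)$.*

*(iv) Two connections $\nabla^0,\nabla^1$ give isomorphic realizations. That is, the neighbourhoods $Y^0,Y^1$ can be chosen so that there is a biholomorphism $\psi:Y^0\to Y^1$ with*
$$
\psi^*\omega^1=\omega^0,\qquad \mathrm{pr}\circ\psi=\mathrm{pr},\qquad \psi|_Z=\mathrm{id}.
$$

### Previous work

For real Poisson manifolds, the formula for $\omega_I$ is due to Weinstein [W] locally and to Crainic and Mărcuț [CM] globally. Frejlich and Mărcuț [FM] gave a simpler proof using Dirac geometry; see also [Me]. The additional difficulty in Theorem 1 is that $\varphi_t$ is in general not holomorphic. The complex structure on $Y$ is therefore a new one, and even the equation $J_Y^2=-1$ is not apparent.

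The existence of holomorphic realizations, without a formula, follows from the integration theory of Laurent-Gengoux, Stiénon and Xu [LSX]. I know of two proofs of the explicit theorem.

- Broka and Xu [BX] use the Cattaneo–Felder quotient of a Banach manifold of paths [CF], the integration of Lie bialgebroids, and the correspondence between Poisson–Nijenhuis manifolds and symplectic-Nijenhuis local groupoids.
- Cabrera, Mărcuț and Salazar [CMS2, §3.2] gave a finite-dimensional proof, the simplest known to me. It constructs a local Lie groupoid from a spray [CMS1], proves an integration theorem for infinitesimally multiplicative forms, and applies that theorem to Poisson–Nijenhuis structures.

Earlier, Petalidou [P] found the formulas for Poisson–Nijenhuis manifolds by a computational approach. She assumes a torsion-free connection compatible with the Nijenhuis tensor, and her proof that the two forms are compatible is questioned in [BX].

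### What is new

The contribution of this paper is the proof. We show that, locally,
$$
\omega=dz^k\wedge\beta_k+\tfrac12\,\pi^{jk}(z)\,\beta_j\wedge\beta_k ,
$$
where the $z^k$ are holomorphic coordinates on $X$ and the 1-forms $\beta_k$ come from a linear ODE. This identity replaces all the machinery listed above.

- Declaring $dz^k,\beta_k$ to be of type $(1,0)$ gives $J_Y$. Nondegeneracy and the Poisson property can then be read off.
- The same identity with one extra parameter gives independence of the connection.
- Comparison with a flat connection then gives holomorphic charts.

The auxiliary ODE and the total-derivative computation in Lemma 2 are adapted from the real boundary formula of [CM, §2]. The new observations are that this computation works in holomorphic coordinates for arbitrary smooth, non-holomorphic families of paths, and that the resulting normal form implies every assertion of Theorem 1. Step 3 below is a version of Moser's argument [Mo], and the flat model in Step 4 is the holomorphic version of Weinstein's local formula [W].

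## 2. The identity

Repeated indices are summed from $1$ to $n$. We write $\pi^{jk}=\{z^j,z^k\}$ and $\partial_l=\partial/\partial z^l$.

**Lemma 2.** *Let $\pi$ be a holomorphic Poisson structure on an open set $U\subset\mathbb C^n$, and let $S$ be a smooth real manifold. Let $(z(t),p(t)):S\to U\times\mathbb C^n$, $0\le t\le1$, be a smooth family of maps with*
$$
\dot z^k=p_j\,\pi^{jk}(z). \tag{1}
$$
*Then there are smooth complex-valued 1-forms $\beta_1,\dots,\beta_n$ on $S$ such that*
$$
\int_0^1 \big(dz^k(t)\wedge dp_k(t)\big)\,dt
= dz^k(0)\wedge\beta_k+\tfrac12\,\pi^{jk}(z(0))\,\beta_j\wedge\beta_k. \tag{2}
$$
*Here $d$ is the exterior derivative on $S$. At any point of $S$ where $p(t)=0$ and $dp(t)=dp(0)$ for all $t$, we have $\beta_k=dp_k(0)$.*

*Proof.* Write $\pi^{jk}$ for $\pi^{jk}(z(t))$, and put $A^k_l=p_m\,\partial_l\pi^{mk}$. Since $\pi$ is holomorphic, applying $d$ to (1) produces no $d\bar z$ terms:
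$$
\frac{d}{dt}\,dz^k=A^k_l\,dz^l+\pi^{jk}dp_j. \tag{3}
$$
By (1) and the Jacobi identity,
$$
\begin{aligned}
\frac{d}{dt}\,\pi^{jk}
&=p_m\{z^m,\{z^j,z^k\}\}\\
&=p_m\{\pi^{mj},z^k\}+p_m\{z^j,\pi^{mk}\}
=A^j_l\,\pi^{lk}+A^k_l\,\pi^{jl}.
\end{aligned}\tag{4}
$$
Define 1-forms $b_k(t)$ on $S$ by
$$
\dot b_k=-A^l_k\,b_l-dp_k,\qquad b_k(1)=0. \tag{5}
$$
At each point of $S$ this is a linear ODE in the complexified cotangent space. Its solution therefore exists on all of $[0,1]$ and depends smoothly on the point.

By (3) and (5),
$$
\frac{d}{dt}\big(dz^k\wedge b_k\big)
=\big(A^k_l\,dz^l\wedge b_k-A^l_k\,dz^k\wedge b_l\big)
+\pi^{jk}dp_j\wedge b_k-dz^k\wedge dp_k .
$$
By (4), (5) and the skew-symmetry of $\pi$,
$$
\frac{d}{dt}\big(\tfrac12\pi^{jk}b_j\wedge b_k\big)
=\big(A^j_l\,\pi^{lk}b_j\wedge b_k-A^l_j\,\pi^{jk}b_l\wedge b_k\big)
-\pi^{jk}dp_j\wedge b_k .
$$
On each right-hand side, the expression in parentheses vanishes after renaming indices. Adding the two equations gives
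$$
\frac{d}{dt}\Big(dz^k\wedge b_k+\tfrac12\pi^{jk}b_j\wedge b_k\Big)=-\,dz^k\wedge dp_k .
$$
Integrating over $[0,1]$ gives (2) with $\beta_k=b_k(0)$.

At a point as in the last assertion, $A=0$, so (5) gives $b_k(t)=(1-t)\,dp_k(0)$. ∎

## 3. Proof of Theorem 1

### Step 1. Coordinates

The field $\xi$ vanishes on $Z$. So $\varphi_t$ fixes $Z$ pointwise and is defined for $0\le t\le1$ on a neighbourhood of $Z$. On this neighbourhood,
$$
\omega=\int_0^1\varphi_t^*\Omega\,dt,\qquad\text{where}\quad
\Omega=-\tfrac14\big((J^T)^*\omega_{\rm can}+i\,\omega_{\rm can}\big).
$$
In particular $\omega$, $\omega_R$ and $\omega_I$ are closed.

Take holomorphic coordinates $z^k=x^k+iy^k$ on $U\subset X$. Write covectors as $a=u_k\,dx^k+v_k\,dy^k$, and set
$$
p_k=-\tfrac14(v_k+iu_k).
$$
We have $\omega_{\rm can}=dx^k\wedge du_k+dy^k\wedge dv_k$ and $J^T(u,v)=(v,-u)$. Hence
$$
\Omega=-\tfrac14\,(dx^k+i\,dy^k)\wedge(dv_k+i\,du_k)=dz^k\wedge dp_k .
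$$
Since $\pi_I=(\pi-\bar\pi)/2i$, and the $(1,0)$-part of $a$ is $\frac12(u_j-iv_j)\,dz^j$,
$$
\pi_I(a,dz^k)=\tfrac1{4i}(u_j-iv_j)\,\pi^{jk}=p_j\pi^{jk}.
$$
The flow equations of $\xi$ are therefore
$$
\dot z^k=p_j\,\pi^{jk}(z),\qquad \dot p_k=Q_k(z,p). \tag{6}
$$
The second equation is parallel transport of $a$ with a velocity linear in $a$. So $Q_k$ is a quadratic form in $(u,v)$ with smooth coefficients, and both $Q$ and $dQ$ vanish at points of $Z$.

Put $(z(t),p(t))=(z,p)\circ\varphi_t$. Then $\frac{d}{dt}dp(t)=\varphi_t^*dQ$, and so
$$
p(t)=0\quad\text{and}\quad dp(t)=dp\qquad\text{at points of } Z. \tag{7}
$$

### Step 2. The almost complex structure

Each point of $Z$ over $U$ has an open neighbourhood $S$ whose trajectories stay over $U$ for $0\le t\le 1$. By (6), (7) and Lemma 2,
$$
\omega=dz^k\wedge\beta_k+\tfrac12\,\pi^{jk}(z)\,\beta_j\wedge\beta_k \tag{8}
$$
on $S$, with $\beta_k=dp_k$ at points of $Z$. Shrink $S$ so that the real and imaginary parts of the $dz^k$ and $\beta_k$ form a coframe. Let $Y$ be the union of these sets $S$.

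Let $J_S$ be the almost complex structure on $S$ for which the $dz^k$ and $\beta_k$ have type $(1,0)$. For any real or complex tangent vector $w$, equation (8) gives
$$
\iota_w\omega=-\beta_k(w)\,dz^k+\big(dz^k(w)+\pi^{jk}\beta_j(w)\big)\,\beta_k. \tag{9}
$$
Thus $w\mapsto\iota_w\omega$ maps each real tangent space isomorphically onto the space of $(1,0)$-covectors, and
$$
\iota_{J_Sw}\,\omega=i\,\iota_w\omega. \tag{10}
$$
A $(1,0)$-covector is determined by its real part, so $\omega_R=4\operatorname{Re}\omega$ is nondegenerate. The real part of (10) is
$$
\omega_R^\flat\circ J_S=\omega_I^\flat .
$$
Hence $\omega_I$ is also nondegenerate, and $J_S=J_Y|_S$. So $\omega_R$ and $\omega_I$ are symplectic, $J_Y^2=-1$, and $\omega$ is a nondegenerate $(2,0)$-form for $J_Y$.

### Step 3. Changing the connection

Given $\nabla^0$ and $\nabla^1$, let $\varphi^s_t$ and $\omega^s$ be the flow and the form belonging to $(1-s)\nabla^0+s\nabla^1$, for $s\in\mathbb R$. Near $Z\times\mathbb R$ in $T^*X\times\mathbb R$, define
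$$
\Phi_t(a,s)=\varphi^s_t(a),\qquad \tilde\omega=\int_0^1\Phi_t^*\Omega\,dt .
$$
The form $\tilde\omega$ is closed and restricts to $\omega^s$ on the slice at $s$.

The functions $(z,p)\circ\Phi_t$ satisfy (6) with $Q=(1-s)Q^0+sQ^1$. This $Q$ and its differential in all the variables $(z,p,s)$ vanish at points of $Z\times\mathbb R$, so (7) holds there.

Apply Lemma 2 to a small neighbourhood in $T^*X\times\mathbb R$ of a point of $Z\times\mathbb R$. It shows that $\tilde\omega$ has the form (8), with 1-forms $\tilde\beta_k$ equal to $dp_k$ at points of $Z\times\mathbb R$. After shrinking the neighbourhood, $ds$ and the real and imaginary parts of the $dz^k$ and $\tilde\beta_k$ form a coframe. By formula (9) for $\tilde\omega$,
$$
\iota_w\tilde\omega=0\iff dz^k(w)=\tilde\beta_k(w)=0\ \text{ for all }k. \tag{11}
$$
There is therefore a unique smooth real vector field $V$ with
$$
\iota_V\tilde\omega=0,\qquad ds(V)=1 .
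$$
These two conditions do not involve the chart, so $V$ is defined on a whole neighbourhood of $Z\times\mathbb R$. It has three properties.

- Its flow preserves $\tilde\omega$, because $\mathcal L_V\tilde\omega=d\iota_V\tilde\omega+\iota_Vd\tilde\omega=0$.
- Its flow preserves the projection to $X$, because $dz^k(V)=0$ by (11).
- It equals $\partial/\partial s$ along $Z\times\mathbb R$, by (11) and the equality $\tilde\beta_k=dp_k$ there.

By the third property, the flow of $V$ exists up to time $1$ on an open neighbourhood of $Z\times\{0\}$. The time-one map sends the slice $s=0$ to the slice $s=1$. It thus gives a diffeomorphism $\psi$ between open neighbourhoods of $Z$ such that
$$
\psi^*\omega^1=\omega^0,\qquad \mathrm{pr}\circ\psi=\mathrm{pr},\qquad\psi|_Z=\mathrm{id}. \tag{12}
$$
Shrink these neighbourhoods so that Step 2 applies on both. Since $J_Y$ is determined by the real and imaginary parts of $\omega$, the map $\psi$ intertwines the two almost complex structures.

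### Step 4. Holomorphic charts

Over a chart $U$, consider the flat connection of the coordinates $(x,y)$. For this connection $Q=0$, so the right-hand side of (6) is holomorphic in $(z,p)$. The solutions then depend holomorphically on their initial values. Hence the resulting form
$$
\omega^{\rm flat}=\int_0^1 \big(dz^k(t)\wedge dp_k(t)\big)\,dt
$$
is a holomorphic 2-form in the coordinates $(z,p)$. The standard complex structure of these coordinates therefore satisfies (10) for $\omega^{\rm flat}$. Since (10) determines $J_S$, the almost complex structure of the flat connection is the standard one.

Now apply Step 3 on $U$, with $\nabla^0=\nabla|_U$ and $\nabla^1$ the flat connection. The map $(z,p)\circ\psi$ is a $\mathbb C^{2n}$-valued chart on a neighbourhood of $Z\cap T^*U$ in $Y$, and its differential is complex linear for $J_Y$. Transition maps between such charts have complex linear differentials, so they are holomorphic.

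Replace $Y$ by the union of the domains of these charts. Then $(Y,J_Y)$ is a complex manifold. Together with Step 2, this proves **(i)**. The map in (12), restricted to suitable neighbourhoods, is now a biholomorphism, which proves **(iv)**.

By (12), in each of these charts $\omega$ is $\omega^{\rm flat}$, the projection is $(z,p)\mapsto z$, and $Z$ is $\{p=0\}$. So $\omega$ is holomorphic symplectic and $\mathrm{pr}$ is a holomorphic submersion. It is surjective because $Z\subset Y$.

Let $H$ be the Hamiltonian vector field of $z^m\circ\mathrm{pr}$, so that $\iota_H\omega=dz^m$. Comparing coefficients in (9) gives $\beta_k(H)=-\delta^m_k$, and then $dz^k(H)=\pi^{mk}$. That is,
$$
\{z^m\circ\mathrm{pr},\,z^k\circ\mathrm{pr}\}=\{z^m,z^k\}\circ\mathrm{pr}.
$$
Thus $\mathrm{pr}$ is a Poisson map, which proves **(ii)**.

Finally, the charts show that $Z$ is a complex submanifold of half the dimension of $Y$. Each $\varphi_t$ fixes $Z$, and $\Omega$ pulls back to zero on $Z$. Hence $\omega$ also pulls back to zero on $Z$, which proves **(iii)**. ∎

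## 4. Remarks

1. The connection entered only through (6) and the vanishing of $Q$ and $dQ$ on $Z$. These conditions are preserved by affine combinations of vector fields. So the proof gives (i)–(iv) for every smooth vector field satisfying them, and in particular for every Poisson spray of $\pi_I$ in the sense of [CM].

2. The methods of [BX] and [CMS2] also produce a local groupoid multiplication and treat more general Poisson–Nijenhuis structures. Those results are not part of Theorem 1 and are not reproved here.
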